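\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsfonts,amsmath,amsthm}
\setcitestyle{authoryear,round}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cid}{\stackrel{d}{\longrightarrow}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\1}{\mathbb{I}}
\newcommand{\toi}{\to\infty}

\begin{document}

\title{On a short proof of the limit theorems for total claim amount in marked Hawkes models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Basrak, Wintenberger and \v Zugec on the Gaussian and stable limits of the total claim amount of a marked Hawkes process. It rests on two elementary estimates, which serve for every tail regime and for both the stationary and the nonstationary process. No information on the tail of a cluster is required. Our hypotheses are weaker than the original ones, and for claims of index $\alpha\in(0,1)$ subcriticality is the only condition on the fertility function.
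\end{abstract}

\maketitle

\section{Introduction}

In the Cram\'er--Lundberg model the total claim amount is a compound Poisson variable, and its limit laws can be read off an explicit Laplace transform. The situation is less transparent when each claim may trigger further claims, at a rate which depends on its mark. The standard model for this is the marked Hawkes process. Its Gaussian fluctuations were studied with martingales by \cite{KZ} and \cite{HX}. \cite{BWZ} showed that its total claim amount $S(t)$ is asymptotically normal under second moment conditions, and asymptotically stable for regularly varying claims of index $\alpha\in(0,1)\cup(1,2)$. These are Theorems 5.1 and 5.3 of their paper (we use the numbering of the arXiv version), and together they form its main result.

Their proof compares $S(t)$ with a sum of independent cluster totals, distributed as $D$ say. Regular variation of $D$ is obtained from long estimates on the derivatives of its Laplace transform and a Tauberian theorem. The sum is handled by Anscombe type theorems and, for $\alpha<1$, by a functional limit theorem. The claims left over are bounded through the stochastic intensity, with separate computations for the stationary process and for infinite mean. Other treatments of the tail of $D$ are available. \cite{AF} derive it, when the mean is finite, from a theorem on maxima of stopped heavy tailed random walks. \cite{BCW} extend the method of derivatives to higher indices under joint regular variation.

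The goal of this article is to prove the same limit theorems with none of these tools. We keep from \cite{BWZ} the comparison with complete clusters and the functional equation for the Laplace transform of $D$. The complete clusters add up to a compound Poisson variable, so only the behaviour of that transform at zero matters. This behaviour follows from the functional equation by monotonicity, without differentiating (Lemma~\ref{lem:cluster}). The error in the comparison is controlled in all cases by a single truncated first moment (Lemma~\ref{lem:residue}). Apart from basic facts on Poisson processes, stable laws and regular variation, we use only the continuity theorem for moment generating functions and the Abelian half of Karamata's theorem.

Section~\ref{sec:model} describes the model and contains both estimates. The central limit theorem is deduced in Section~\ref{sec:clt} and the stable limits in Section~\ref{sec:stable}. Section~\ref{sec:general}, on which nothing else depends, recovers the statements of \cite{BWZ} on general cluster models and on subordinated sums.

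\section{The marked Hawkes model}\label{sec:model}

\subsection{Clusters and the stationary version}

Let $Q$ be a probability distribution on a Polish space $\mathbb S$ of marks, and let $A$ have law $Q$. Fix measurable functions $f:\mathbb S\to[0,\infty)$ and $h:[0,\infty)\times\mathbb S\to[0,\infty)$, which give the claim size and the fertility. Write
\[
X=f(A),\qquad \kappa_A=\int_0^\infty h(u,A)\,du,\qquad \kappa=\EE\kappa_A .
\]
We assume throughout that $\kappa<1$ and, to avoid a trivial case, that $\PP(X>0)>0$. The measure $m(du)=\EE h(u,A)\,du$ has mass $\kappa$. We set
\[
H(t)=m((t,\infty)),\qquad R(t)=\int_0^tH(u)\,du=\int (u\wedge t)\,m(du).
\]
The function $H(t)$ is denoted by $\EE[\tilde\mu_A(t,\infty)]$ in \cite{BWZ}. Since $H(t)\to0$, we always have $R(t)=o(t)$.

We use the cluster representation of \cite{HO}. A cluster starts from one claim at time $0$ whose mark has law $Q$. A claim at time $u$ with mark $a$ independently produces a Poisson process of children $(v,a')$, $v>u$, with mean measure $h(v-u,a)\,dv\,Q(da')$. By induction, the $n$th generation has mean measure $m^{*n}\times Q$. The whole cluster therefore has mean measure
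\begin{equation}\label{eq:M}
M\times Q,\qquad M=\sum_{n\ge0}m^{*n},
\end{equation}
of total mass $1/(1-\kappa)$. In particular the sum $D$ of the claim sizes in a cluster is a.s.\ finite, and
\[
\mu_D=\EE D=\frac{\EE X}{1-\kappa}\in(0,\infty].
\]

Let $(\Gamma_i)$ be a Poisson process of rate $\nu>0$ on $\RR$, and attach an independent cluster to each of its points. The $i$th cluster consists of claims of sizes $X_{ij}$ at times $\Gamma_i+T_{ij}$, and has sum $D_i$. The total claim amounts of the nonstationary and the stationary process are
\[
S(t)=\sum_{\Gamma_i\ge0}\sum_j X_{ij}\1_{\Gamma_i+T_{ij}\in[0,t]},\qquad
S^*(t)=\sum_{i}\sum_j X_{ij}\1_{\Gamma_i+T_{ij}\in[0,t]} .
\]
We compare both with the compound Poisson variable $Z(t)=\sum_{\Gamma_i\in[0,t]}D_i$, for which
\begin{equation}\label{eq:Z}
\EE e^{-sZ(t)}=e^{-\nu t\psi(s)},\qquad \psi(s)=1-\EE e^{-sD},\quad s>0.
\end{equation}

\subsection{The residue term}

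\begin{lemma}\label{lem:residue}
For all $t,b>0$,
\[
\EE\Big[1\wedge\frac{|S(t)-Z(t)|}{b}\Big]\le\frac{2\nu R(t)}{(1-\kappa)^2}\,\EE\Big[1\wedge\frac Xb\Big],
\]
and the same bound holds with $S^*(t)$ in place of $S(t)$.
\end{lemma}

\begin{proof}
A claim can contribute to $S(t)-Z(t)$ or to $S^*(t)-Z(t)$ only if exactly one of the times $\Gamma_i$ and $\Gamma_i+T_{ij}$ lies in $[0,t]$. Given $T_{ij}=u$, this confines $\Gamma_i$ to the symmetric difference of $[0,t]$ and $[-u,t-u]$, which has length $2(u\wedge t)$. The function $x\mapsto1\wedge x$ is increasing and subadditive on $[0,\infty)$. Hence, by Campbell's formula and \eqref{eq:M}, either expectation is at most
\[
2\nu\int(u\wedge t)\,M(du)\;\EE[1\wedge(X/b)].
\]
Since $(u_1+\cdots+u_n)\wedge t\le\sum_k(u_k\wedge t)$, we have $\int(u\wedge t)\,m^{*n}(du)\le n\kappa^{n-1}R(t)$. Summing over $n\ge1$ gives the bound.
\end{proof}

Subadditivity is applied to the convolution powers of a Hawkes kernel in a similar way by \cite{BDHM}. That the expected number of left-over claims is $o(t)$ was shown, through the intensity, by \cite{BMZ}.

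The lemma reduces each limit theorem to two deterministic limits.

\begin{prop}\label{prop:red}
Let $c\in\RR$, $b_t>0$, and let $\xi$ be a real random variable with $\EE e^{-s\xi}<\infty$ for all $s>0$. Suppose that, as $t\toi$,
\begin{gather}
\nu t\,\big(cs/b_t-\psi(s/b_t)\big)\to\log\EE e^{-s\xi}\qquad\text{for all }s>0,\label{eq:C1}\\
R(t)\,\EE[1\wedge(X/b_t)]\to0.\label{eq:C2}
\end{gather}
Then $(S(t)-c\nu t)/b_t\cid\xi$, and the same is true of $S^*(t)$.
\end{prop}

\begin{proof}
By \eqref{eq:C2}, Lemma~\ref{lem:residue} and Slutsky's lemma, it suffices to show that $\xi_t=(Z(t)-c\nu t)/b_t\cid\xi$. By \eqref{eq:Z} and \eqref{eq:C1}, $\EE e^{-s\xi_t}\to\EE e^{-s\xi}$ for all $s>0$. This is known to imply convergence in distribution \citep{MRS}, and we recall why. The laws $e^{-x}\PP(\xi_t\in dx)/\EE e^{-\xi_t}$ have moment generating functions which converge on $(-1,1)$ to that of $e^{-x}\PP(\xi\in dx)/\EE e^{-\xi}$. By the continuity theorem of \cite{Cur}, these laws converge weakly. Integrating $e^x\phi(x)$ against them gives $\EE\phi(\xi_t)\to\EE\phi(\xi)$ for every continuous $\phi$ of compact support, as required.
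\end{proof}

\subsection{Laplace transform of the cluster sum}

Given its mark $A$, the first claim of a cluster has a Poisson number of children with mean $\kappa_A$. Each of them starts an independent copy of the cluster. Thus
\begin{equation}\label{eq:fix}
1-\psi(s)=\EE e^{-sX-\kappa_A\psi(s)} .
\end{equation}
Note that $\psi(s)>0$, and that $\psi(s)\to0$ as $s\to0+$. Put $g(x)=e^{-x}-1+x$ and, when $\EE X<\infty$,
\[
Y=X+\mu_D\kappa_A .
\]

\begin{lemma}\label{lem:cluster}
As $s\to0+$,
\begin{equation}\label{eq:first}
\psi(s)\sim\frac{\EE[1-e^{-sX}]}{1-\kappa}.
\end{equation}
If $\EE X<\infty$, then also
\begin{equation}\label{eq:second}
\mu_Ds-\psi(s)=\EE g(sD)\sim\frac{\EE g(sY)}{1-\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:fix},
\[
1-\frac{\EE[1-e^{-sX}]}{\psi(s)}=\EE\Big[e^{-sX}\,\frac{1-e^{-\kappa_A\psi(s)}}{\psi(s)}\Big].
\]
The integrand on the right tends to $\kappa_A$ and is dominated by it. This proves \eqref{eq:first}.

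Let $\EE X<\infty$. The equality in \eqref{eq:second} is the definition of $g$. By \eqref{eq:fix} and $\EE X=(1-\kappa)\mu_D$,
\[
\EE g\big(sX+\kappa_A\psi(s)\big)=-\psi(s)+s\EE X+\kappa\psi(s)=(1-\kappa)\big(\mu_Ds-\psi(s)\big).
\]
The ratio $\theta=\psi(s)/(\mu_Ds)$ lies in $(0,1]$ and tends to $1$ as $s\to0+$. Moreover,
\[
\theta sY\le sX+\kappa_A\psi(s)\le sY .
\]
On $(0,\infty)$ the function $g$ increases, while $g(x)/x^2=\int_0^1(1-v)e^{-vx}dv$ decreases, so that $g(\theta x)\ge\theta^2g(x)$. Therefore
\[
\theta^2\,\EE g(sY)\le(1-\kappa)\big(\mu_Ds-\psi(s)\big)\le\EE g(sY),
\]
which proves \eqref{eq:second}.
\end{proof}

Working with Taylor remainders of a Laplace transform, such as $\EE g(sD)$, goes back at least to \cite{BD}. When $\kappa_A$ is proportional to $X$, \eqref{eq:fix} is the equation for the M/G/1 busy period, whose regular variation was obtained by transform methods in \cite{DT}. \cite{Tal} uses the same remainder in the critical case $\kappa=1$. The point of the sandwich above is that it needs no regularity of the law of $(X,\kappa_A)$.

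\section{Central limit theorem}\label{sec:clt}

\begin{thm}\label{thm:clt}
Suppose that $\EE X^2<\infty$, $\EE\kappa_A^2<\infty$ and $R(t)=o(\sqrt t)$. Then $\EE D^2=\EE Y^2/(1-\kappa)<\infty$ and
\[
\frac{S(t)-t\nu\mu_D}{\sqrt{t\nu\EE D^2}}\cid N(0,1),\qquad t\toi .
\]
The same holds for $S^*(t)$.
\end{thm}

\begin{proof}
For any random variable $V\ge0$, monotone convergence gives $\EE g(sV)/s^2\to\EE V^2/2$ as $s\to0+$. So \eqref{eq:second} yields the formula for $\EE D^2$. Take $c=\mu_D$ and $b_t=\sqrt{t\nu\EE D^2}$. The left side of \eqref{eq:C1} is $\nu t\,\EE g(sD/b_t)$, which tends to $s^2/2$. The expression in \eqref{eq:C2} is at most $R(t)\EE X/b_t$, which tends to $0$. Proposition~\ref{prop:red} applies.
\end{proof}

Theorem 5.1 of \cite{BWZ} assumes that $\sqrt t\,H(t)\to0$. This implies $R(t)=o(\sqrt t)$ by integration, so that theorem is contained in Theorem~\ref{thm:clt}.

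\section{Infinite variance stable limit}\label{sec:stable}

Let $V\ge0$ be regularly varying with index $\alpha$, that is, $\PP(V>x)=x^{-\alpha}\ell(x)$ with $\ell$ slowly varying. The Abelian half of Theorem 8.1.6 in \cite{BGT} states that, as $s\to0+$,
\begin{align}
\EE[1-e^{-sV}]&\sim\Gamma(1-\alpha)\,\PP(V>1/s)&&\text{if }0<\alpha<1,\label{eq:ab1}\\
\EE g(sV)&\sim-\Gamma(1-\alpha)\,\PP(V>1/s)&&\text{if }1<\alpha<2.\label{eq:ab2}
\end{align}
We will take $V=Y$ when $\alpha>1$ and $V=X$ when $\alpha<1$. In either case choose $a_t\toi$ with
\begin{equation}\label{eq:at}
t\,\PP(V>a_t)\to1-\kappa,\qquad t\toi .
\end{equation}
Such a function exists and is regularly varying with index $1/\alpha$. In particular, $a_{\nu t}$ can be replaced by $a_{\lfloor\nu t\rfloor}$ below. Let $G_\alpha$ be the totally skewed $\alpha$--stable random variable with
\[
\log\EE e^{-sG_\alpha}=-\Gamma(1-\alpha)s^\alpha,\qquad s>0,
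\]
see Proposition 1.2.12 in \cite{ST}.

\subsection{Case $\alpha\in(1,2)$}

\begin{thm}\label{thm:12}
Suppose that $\EE X<\infty$, that $Y$ is regularly varying with index $\alpha\in(1,2)$, and that $R(t)=o(a_t)$. Then
\[
\frac{S(t)-t\nu\mu_D}{a_{\nu t}}\cid G_\alpha,\qquad t\toi .
\]
The same holds for $S^*(t)$.
\end{thm}

\begin{proof}
Take $c=\mu_D$ and $b_t=a_{\nu t}$. By \eqref{eq:second}, \eqref{eq:ab2} and \eqref{eq:at},
\[
\nu t\,\big(\mu_Ds/b_t-\psi(s/b_t)\big)\sim-\Gamma(1-\alpha)\,\frac{\nu t\,\PP(Y>b_t/s)}{1-\kappa}\to-\Gamma(1-\alpha)s^\alpha .
\]
Also $R(t)\EE X/b_t\to0$, which gives \eqref{eq:C2}. Proposition~\ref{prop:red} applies.
\end{proof}

Theorem 5.3\,ii) of \cite{BWZ} assumes that both $X$ and $Y$ are regularly varying with index $\alpha$, and that $t^{1+\delta-1/\alpha}H(t)\to0$ for some $\delta>0$. One may take $\delta<1/\alpha$, and then $R(t)=o(t^{1/\alpha-\delta})=o(a_t)$. So that result is contained in Theorem~\ref{thm:12}.

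\subsection{Case $\alpha\in(0,1)$}

\begin{thm}\label{thm:01}
Suppose that $X$ is regularly varying with index $\alpha\in(0,1)$. Then
\[
\frac{S(t)}{a_{\nu t}}\cid G_\alpha,\qquad t\toi .
\]
The same holds for $S^*(t)$.
\end{thm}

\begin{proof}
Take $c=0$ and $b_t=a_{\nu t}$. By \eqref{eq:first}, \eqref{eq:ab1} and \eqref{eq:at},
\[
\nu t\,\psi(s/b_t)\sim\frac{\nu t\,\EE[1-e^{-sX/b_t}]}{1-\kappa}\to\Gamma(1-\alpha)s^\alpha ,
\]
which is \eqref{eq:C1}. Since $1\wedge x\le2(1-e^{-x})$ for $x\ge0$, the same limit with $s=1$ shows that $\EE[1\wedge(X/b_t)]=O(1/t)$. As $R(t)=o(t)$, condition \eqref{eq:C2} holds. Proposition~\ref{prop:red} applies.
\end{proof}

This is Theorem 5.3\,i) of \cite{BWZ}, without their assumption that $t^\delta H(t)\to0$ for some $\delta>0$.

\begin{remark}
The tail of $D$ played no part in the proofs, but it comes at no extra cost. By the Tauberian half of Theorem 8.1.6 in \cite{BGT}, if the left side of \eqref{eq:ab1} or \eqref{eq:ab2} is regularly varying at $0$ with index $\alpha$, then the corresponding equivalence holds. Applied to $D$, this and Lemma~\ref{lem:cluster} give $\PP(D>x)\sim\PP(V>x)/(1-\kappa)$, with $V=X$ or $V=Y$ as above. This is Lemma 5.2 of \cite{BWZ}. It shows that \eqref{eq:at} agrees with their normalization $n\PP(D>a_n)\to1$.
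\end{remark}

\section{Total claim amount for general cluster models}\label{sec:general}

In an arbitrary marked Poisson cluster model one has $S(t)=Z(t)-\varepsilon_t$. Here $Z(t)$ is the compound Poisson sum of the cluster totals $D_i$, and $\varepsilon_t$ is the part of that sum which arrives after time $t$. Now $Z(t)$ is itself the total claim amount of a Hawkes model with $h\equiv0$ and claims $D_i$, in which $\kappa=0$, $R\equiv0$ and $X=Y=D$. So Theorems~\ref{thm:clt}, \ref{thm:12} and \ref{thm:01} give its limit law when $\EE D^2<\infty$, or when $D$ is regularly varying with index in $(0,1)\cup(1,2)$. The limit passes to $S(t)$ if $\varepsilon_t=o_P(\sqrt t)$ or $\varepsilon_t=o_P(a_t)$, respectively. These are Propositions 3.1, 4.1 and 4.2 of \cite{BWZ}.

\begin{remark}
We had no need for the functional limit theorem in \citet[Theorem 4.1]{BWZ}. For completeness we note that it follows by the standard time change argument, see \cite{Whi}. Let $V_n$ be the partial sums of i.i.d.\ nonnegative regularly varying variables of index $\alpha\in(0,1)$, with $n\PP(V_1>a_n)\to1$. Let $\sigma$ be a renewal counting process with mean spacing $1/\nu\in(0,\infty)$. The theorem asserts that $V_{\sigma(t\cdot)}/a_{\nu t}$ converges weakly in the $J_1$ topology to an $\alpha$--stable subordinator.

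This process equals $x_t\circ y_t$, where $x_t=V_{\lfloor\nu t\cdot\rfloor}/a_{\nu t}$ and $y_t=\sigma(t\cdot)/(\nu t)$. It is classical that $x_t$ converges weakly to the subordinator \citep[Chapter 7]{Res}. By the strong law, $y_t$ tends a.s.\ to the identity, locally uniformly. By the continuous mapping theorem it remains to check that, for deterministic paths of this kind, $x_t\to x$ in $J_1$ implies $x_t\circ y_t\to x$.

Choose increasing homeomorphisms $\lambda_t\to\mathrm{id}$ with $x_t-x\circ\lambda_t\to0$ locally uniformly. We may then replace $x_t\circ y_t$ by $x\circ z_t$, where $z_t=\lambda_t\circ y_t$ is nondecreasing, c\`adl\`ag and tends to the identity locally uniformly. Suppose first that $x$ is a step function with isolated jump times $u_j$. For each $j$ and large $t$, the function $x\circ z_t$ has the same initial value and the same first $j$ jump sizes as $x$, and its $j$th jump occurs at $\inf\{v:z_t(v)\ge u_j\}\to u_j$. Hence $x\circ z_t\to x$ in $J_1$. The general case follows, because every c\`adl\`ag $x$ is a uniform limit of such step functions and composition with $z_t$ does not increase uniform distances.
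\end{remark}

\end{document}
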